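\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\admn}{\widehat{D}_{m,n}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\di}[1]{\langle #1\rangle}

\begin{document}

\title{The inhomogeneous Dirichlet theorem via disjoint shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the zero-one law of Kleinbock and Wadleigh for $\psi$-Dirichlet pairs $(A,\vb)$, in all dimensions and for all non-increasing $\psi$. The convergence case comes from Chebyshev's inequality. In the divergence case, a set of $\psi$-Dirichlet pairs of positive measure would be surrounded by disjoint shells of infinite total measure inside a torus. The only Diophantine result used is Dirichlet's Theorem.
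\end{abstract}

\maketitle

\section{Introduction and motivation}

\subsection{Homogeneous Diophantine approximation}
Let $m,n\in\N$, and write $M_{m,n}$ for the real matrices with $m$ rows and $n$ columns. For $\vv\in\R^k$ we denote by $\|\vv\|$ the supremum norm, and we put $\di{\vv}:=\min_{\vp\in\Z^k}\|\vv-\vp\|$. Two classical theorems form the background to this paper. The first is a consequence of the pigeonhole principle.

\begin{thm}[Dirichlet's Theorem]\label{dirichlet}
If $A\in M_{m,n}$ and $T>1$, then some nonzero $\vq\in\Z^n$ satisfies $\di{A\vq}^m\le 1/T$ and $\|\vq\|^n<T$.
\end{thm}

The second says how much better one can typically do if solutions are required only infinitely often.

\begin{thm}[Khintchine--Groshev Theorem, see \cite{Sp}]\label{kg}
Let $\phi$ be positive and non-increasing. The inequality $\di{A\vq}^m\le\phi(\|\vq\|^n)$ has infinitely many solutions $\vq\in\Z^n$ for almost no $A$ if $\sum_k\phi(k)<\infty$, and for almost every $A$ otherwise.
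\end{thm}

We will use Theorem \ref{dirichlet}, but not Theorem \ref{kg}.

\subsection{Inhomogeneous approximation: the main result}
Let $\psi:[T_0,\infty)\to(0,\infty)$ be non-increasing. A pair $(A,\vb)\in M_{m,n}\times\R^m$ is called \emph{$\psi$-Dirichlet} if for every sufficiently large $T$ there is $\vq\in\Z^n$ with
\begin{equation}\label{system}
\di{A\vq+\vb}^m<\psi(T),\qquad \|\vq\|^n<T.
\end{equation}
These pairs form the set $\admn(\psi)$. Our purpose is to reprove the following result.

\begin{thm}[Kleinbock--Wadleigh {\cite[Theorem 1.6]{KW}}]\label{main}
For every non-increasing $\psi$, the set $\admn(\psi)$ has full Lebesgue measure if
\begin{equation}\label{series}
\sum_i\frac1{\psi(i)\,i^2}
\end{equation}
converges, and measure zero if it diverges.
\end{thm}

The two cases are exhaustive, so each implication is an equivalence.

The proof in \cite{KW} rests on exponential mixing on the space of grids, a dynamical Borel--Cantelli lemma, and a volume estimate over Siegel sets. Kim and Kim \cite{KK} extended the theorem to Hausdorff measures. The simplest earlier proof known to us is that of Moshchevitin and Neckrasov \cite{MN}, extended to weights by Neckrasov \cite{N}. It combines both halves of Theorem \ref{kg}, Jarn\'{\i}k's transference theorem from the geometry of numbers, and a measure-zero theorem for a fixed matrix. These authors also observe that Theorem \ref{main} implies Theorem \ref{kg}, so that a substantial part of the work in their proof is done by the Khintchine--Groshev Theorem.

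The proof below needs none of those results. For convergence, the points $A\vq+\vb$ are pairwise independent modulo $1$, and this is enough. For divergence, let $D$ be the set of pairs for which \eqref{system} is solvable from a given time on, and suppose that it has positive measure. Dirichlet's Theorem shows that at the $j$th scale most points of $D$ are close to a hole in $D$, of radius $2\rho_j$ say. On the way to the hole one must cross the shell
\[
\{x:\rho_j<\dist(x,D)<3\rho_j\}.
\]
This forces the measure of the shell to be at least a constant times the $j$th term of the condensed series \eqref{series}. The shells are disjoint, so the series converges. The argument involves no estimate of correlations between scales and no passage from positive to full measure.

Several ingredients are borrowed. Pairwise independence is the classical tool for doubly metric asymptotic approximation \cite[Chapter VII]{C}, and Lemma \ref{cheb} is a torus analogue of Athreya's bound for random grids \cite{A}, which is used in \cite{KW}. Lemma \ref{most} follows the usual verification of ubiquity, in which one applies Dirichlet's Theorem and discards small denominators \cite{BDV}. Lemma \ref{hole} rests on the trivial direction of transference \cite[Chapter V]{C}, which also underlies \cite{KK,MN,N}. Counting holes in layers around a set is familiar from the theory of mean porous sets \cite{KR,Ni}, and Koivusalo and Ward \cite{KoW} derive porosity of badly approximable sets from Dirichlet-type theorems. Our contribution is to combine these ideas so that disjointness of shells replaces the quasi-independence estimates on which divergence theorems are usually based.

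Section \ref{warmup} settles the convergence case. In \S\ref{corr} the divergence case is reduced to a general statement about sets with holes, Theorem \ref{shells}, which is proved in \S\ref{completion}. The last section records two by-products.

\section{Independence on the torus of pairs: a warm-up}\label{warmup}

The solvability of \eqref{system} depends only on the entries of $A$ and $\vb$ modulo $1$. We therefore work on the torus
\[
X:=\T^{m\times n}\times\T^m,\qquad \T:=\R/\Z,
\]
with its Haar probability measure $\lambda$ and the metric `dist' induced by the supremum norm of the entries. Recall that a continuous surjective homomorphism of tori takes Haar measure to Haar measure.

For large $j\in\N$ put $r_j:=\psi(3^{nj})^{1/m}$. This sequence is non-increasing, and at $T=3^{nj}$ the system \eqref{system} reads
\begin{equation}\label{level}
\di{A\vq+\vb}<r_j,\qquad\|\vq\|<3^j.
\end{equation}
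On the block $3^{nj}\le i<3^{n(j+1)}$ we have $r_j^{-m}\le1/\psi(i)\le r_{j+1}^{-m}$, and the sum of $i^{-2}$ over the block is comparable to $3^{-nj}$. Hence \eqref{series} converges if and only if
\begin{equation}\label{condensed}
\sum_j3^{-nj}r_j^{-m}
\end{equation}
does.

\begin{lem}\label{cheb}
Let $Q\in\N$ and $r>0$. The set of $(A,\vb)\in X$ such that $\di{A\vq+\vb}\ge r$ for all $\vq\in\Z^n$ with $\|\vq\|<Q$ has measure at most $Q^{-n}r^{-m}$.
\end{lem}

\begin{proof}
The set is empty if $r>1/2$, so let $r\le1/2$. For $\vq\ne\vq'$ the homomorphism
\[
X\to\T^m\times\T^m,\qquad(A,\vb)\mapsto(A\vq+\vb,\,A\vq'+\vb)
\]
is onto: choose $A$ to prescribe $A(\vq-\vq')$, and then choose $\vb$. Thus the events $\di{A\vq+\vb}<r$ with $\|\vq\|<Q$ are pairwise independent, each of probability $(2r)^m$. The number $N$ of those that occur has mean $\mu=(2Q-1)^n(2r)^m\ge Q^nr^m$ and variance at most $\mu$. Chebyshev's inequality gives $\lambda(\{N=0\})\le1/\mu$.
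\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in the convergence case]
Apply Lemma \ref{cheb} with $Q=3^j$ and $r=r_{j+1}$. The resulting bounds are summable, because \eqref{condensed} converges. By the Borel--Cantelli Lemma, for almost every pair and all large $j$ there is $\vq\in\Z^n$ with $\di{A\vq+\vb}<r_{j+1}$ and $\|\vq\|<3^j$. As $\psi$ is non-increasing, this $\vq$ solves \eqref{system} for every real $T\in[3^{nj},3^{n(j+1)}]$.
\end{proof}

\section{A correspondence between Dirichlet improvability and holes}\label{corr}

We first apply Dirichlet's Theorem to the transpose $A^t$ and discard the unsuitable solutions. Here $y_1$ is the first coordinate of $\vy$.

\begin{lem}\label{most}
Let $0<\eta<1/2$ and $Y\ge1/\eta$. For all $(A,\vb)\in X$ outside a set of measure at most $3^{m+1}2^n\eta$, there is $\vy\in\Z^m$ with
\begin{equation}\label{good}
\|\vy\|\le Y,\qquad\di{A^t\vy}\le Y^{-m/n},\qquad|y_1|\ge\eta Y,\qquad\di{\vy\cdot\vb}\ge\eta.
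\end{equation}
\end{lem}

\begin{proof}
By Theorem \ref{dirichlet} for $A^t$ with $T=Y^m$, the first two inequalities always have a solution $\vy\ne0$. We bound the measure of the pairs for which some such solution violates the third or the fourth.

For fixed $\vy\ne0$, the point $(A^t\vy,\vy\cdot\vb)$ is uniformly distributed on $\T^n\times\T$. So the second inequality holds with probability at most $2^nY^{-m}$. With probability at most $2\eta\cdot2^nY^{-m}$ it holds while the fourth fails. There are at most $(3Y)^m$ vectors with $\|\vy\|\le Y$, and at most $(2\eta Y+1)(3Y)^{m-1}\le\eta(3Y)^m$ of them have $|y_1|<\eta Y$. The exceptional set therefore has measure at most $(\eta+2\eta)(3Y)^m\,2^nY^{-m}=3^{m+1}2^n\eta$.
\end{proof}

If $A^t\vy$ is exactly an integer vector and $\vy\cdot\vb$ is far from $\Z$, then \eqref{level} has no solution at $(A,\vb)$ or at any nearby pair. These are our holes.

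\begin{lem}\label{hole}
Suppose that a nonzero $\vy\in\Z^m$ satisfies $A^t\vy\in\Z^n$ and $\di{\vy\cdot\vb}\ge2m\|\vy\|r_j$. Then every pair for which \eqref{level} is solvable lies at distance at least $3^{-j}r_j/(n+1)$ from $(A,\vb)$.
\end{lem}

\begin{proof}
Let $\vq$ solve \eqref{level} for a pair $(A',\vb')$ at distance $\delta$ from $(A,\vb)$. Since $\vy\cdot A\vq=A^t\vy\cdot\vq$ is an integer,
\[
2m\|\vy\|r_j\le\di{\vy\cdot\vb}=\di{\vy\cdot(A\vq+\vb)}\le m\|\vy\|\,\di{A\vq+\vb}.
\]
Consequently
\[
2r_j\le\di{A\vq+\vb}\le\di{A'\vq+\vb'}+(n\|\vq\|+1)\delta<r_j+(n+1)3^j\delta.\qedhere
\]
\end{proof}

We will reach a hole by moving a single row of $A$. For $x=(A,\vb)\in X$ and $\vu\in\R^n$, let $x+\vu$ be the pair obtained by adding $\vu$ to the first row of $A$. This translation preserves $\lambda$, moves points by at most $\|\vu\|$, and replaces $A^t\vy$ by $A^t\vy+y_1\vu$. The rest of the proof is contained in the following statement, which involves no arithmetic.

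\begin{thm}\label{shells}
Let $D\subset X$ be nonempty. Let $G_j$ be measurable subsets of $D$, and let $\rho_j,R_j$ be positive numbers with $\rho_{j+1}\le\rho_j/3$. Suppose that for every $j$ and every $x\in G_j$ there is $\vu\in\R^n$ with
\[
\|\vu\|\le R_j\qquad\text{and}\qquad\dist(x+\vu,D)\ge2\rho_j.
\]
Then $\sum_j\lambda(G_j)\,(\rho_j/R_j)^n\le2^n$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} in the divergence case, assuming Theorem \ref{shells}]
Since \eqref{condensed} diverges, $r_j\to0$. Fix $j_0$, and let $D$ be the Borel set of pairs for which \eqref{level} is solvable for all $j\ge j_0$. Countably many such sets cover $\admn(\psi)$, so it suffices to show that $\lambda(D)=0$.

Suppose not. Define $\eta$ by $3^{m+1}2^n\eta=\lambda(D)/2$, and put
\[
Y_j:=\frac{\eta}{2mr_j},\qquad R_j:=\frac{Y_j^{-m/n}}{\eta Y_j},\qquad\rho_j:=\frac{3^{-j}r_j}{2(n+1)}.
\]
Then $\rho_{j+1}\le\rho_j/3$ and $Y_j\to\infty$. Consider only those $j\ge j_0$ for which $Y_j\ge1/\eta$. Let $G_j$ consist of the pairs in $D$ for which \eqref{good} has a solution with $Y=Y_j$. By Lemma \ref{most}, $\lambda(G_j)\ge\lambda(D)/2$.

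Take $x=(A,\vb)\in G_j$ and a solution $\vy$ of \eqref{good}. Let $\vp\in\Z^n$ be nearest to $A^t\vy$, and set $\vu:=(\vp-A^t\vy)/y_1$. Then $\|\vu\|\le R_j$ and $A^t\vy+y_1\vu\in\Z^n$. Moreover $\di{\vy\cdot\vb}\ge\eta\ge2m\|\vy\|r_j$. Lemma \ref{hole}, applied to the pair $x+\vu$, gives $\dist(x+\vu,D)\ge2\rho_j$.

Theorem \ref{shells} now shows that $\sum_j(\rho_j/R_j)^n<\infty$. But
\[
\Big(\frac{\rho_j}{R_j}\Big)^n=\Big(\frac{\eta}{2(n+1)}\Big)^n\Big(\frac{\eta}{2m}\Big)^{m+n}\,3^{-nj}r_j^{-m},
\]
which contradicts the divergence of \eqref{condensed}.
\end{proof}

\section{Disjoint shells: completion of the proof}\label{completion}

\begin{proof}[Proof of Theorem \ref{shells}]
The function $d(x):=\dist(x,D)$ is $1$-Lipschitz. The shells
\[
S_j:=\{x\in X:\rho_j<d(x)<3\rho_j\}
\]
are open, and they are pairwise disjoint because $3\rho_{j+1}\le\rho_j$.

Let $x\in G_j$, and let $\vu$ be as in the hypothesis. We have $d(x)=0$ and $d(x+\vu)\ge2\rho_j$. By the Intermediate Value Theorem there is $\vv$ on the segment from $0$ to $\vu$ with $d(x+\vv)=2\rho_j$, and necessarily $2\rho_j\le\|\vv\|\le R_j$. Every $\vw\in\R^n$ with $\|\vw-\vv\|<\rho_j$ then satisfies $x+\vw\in S_j$ and $\|\vw\|\le2R_j$. Therefore
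\[
(2\rho_j)^n\le\int_{\|\vw\|\le2R_j}1_{S_j}(x+\vw)\,d\vw\qquad\text{for all }x\in G_j.
\]
Integrating over $x$, and using Fubini's Theorem and the translation invariance of $\lambda$, we get
\[
(2\rho_j)^n\lambda(G_j)\le\int_{\|\vw\|\le2R_j}\int_X1_{S_j}(x+\vw)\,d\lambda(x)\,d\vw=(4R_j)^n\lambda(S_j).
\]
Hence $\sum_j\lambda(G_j)(\rho_j/R_j)^n\le2^n\sum_j\lambda(S_j)\le2^n$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Concluding remarks}

\subsection{The homogeneous problem}
The same shells prove the divergence half of Theorem \ref{kg}, which we treat in transposed form. Suppose that $\sum_k\phi(k)=\infty$, fix $M\ge1$, and let $D\subset X$ be the set of pairs with
\[
\di{A^t\vy}^n>\phi(\|\vy\|^m)\qquad\text{for all }\vy\in\Z^m\text{ with }\|\vy\|\ge M.
\]
Assume that $\lambda(D)>0$. Define $\eta$, $R_j$, $G_j$, $\vy$ and $\vu$ as in \S\ref{corr}, but with $Y_j:=3^j$ and with $j$ so large that $\eta Y_j\ge M$. For $x\in G_j$ and any $x'=(A',\vb')\in D$ we have
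\[
\phi(Y_j^m)^{1/n}<\di{(A')^t\vy}\le mY_j\dist(x+\vu,x').
\]
So Theorem \ref{shells} applies with $\rho_j:=\phi(Y_j^m)^{1/n}/(2mY_j)$. It yields $\sum_j3^{mj}\phi(3^{mj})<\infty$, which by condensation contradicts the assumption on $\phi$.

\subsection{Fixing the shift}
In the divergence case $\vb$ was averaged only in Lemma \ref{most}. If $\vb\notin\Q^m$ is fixed, then by Weyl's equidistribution theorem at most $2\eta(3Y)^m$ integer vectors with $\|\vy\|\le Y$ have $\di{\vy\cdot\vb}<\eta$, once $Y$ is large. The lemma thus holds on $\T^{m\times n}\times\{\vb\}$ for large $Y$, with the same bound, and the rest of the argument applies on this slice without change. Hence, when \eqref{series} diverges, $(A,\vb)\notin\admn(\psi)$ for almost every $A$. This is a special case of \cite[Theorem 1.4]{KK}, which covers all $\vb\notin\Z^m$ and also Hausdorff measures. We have not recovered that theorem in full, nor the shrinking target theorem of \cite{KW} for general diagonalizable flows on the space of grids.

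\begin{thebibliography}{KoW}

\bibitem[A]{A} J.\,S. Athreya, \emph{Random affine lattices}, Contemp. Math. \textbf{639} (2015), 169--174.

\bibitem[BDV]{BDV} V. Beresnevich, D. Dickinson and S. Velani, \emph{Measure theoretic laws for lim sup sets}, Mem. Amer. Math. Soc. \textbf{179} (2006), no.~846.

\bibitem[C]{C} J.\,W.\,S. Cassels, \emph{An introduction to Diophantine approximation}, Cambridge University Press, 1957.

\bibitem[KK]{KK} T. Kim and W. Kim, \emph{Hausdorff measure of sets of Dirichlet non-improvable affine forms}, Adv. Math. \textbf{403} (2022); arXiv:2006.05727.

\bibitem[KW]{KW} D. Kleinbock and N. Wadleigh, \emph{An inhomogeneous Dirichlet theorem via shrinking targets}, Compositio Math. \textbf{155} (2019), 1402--1423.

\bibitem[KoW]{KoW} H. Koivusalo and B. Ward, \emph{Porosity in Diophantine approximation}, arXiv:2611.00257.

\bibitem[KR]{KR} P. Koskela and S. Rohde, \emph{Hausdorff dimension and mean porosity}, Math. Ann. \textbf{309} (1997), 593--609.

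\bibitem[MN]{MN} N. Moshchevitin and V. Neckrasov, \emph{Metric theory of inhomogeneous Diophantine approximations with a fixed matrix}, arXiv:2503.21180.

\bibitem[N]{N} V. Neckrasov, \emph{Khintchine-type theorems for weighted uniform inhomogeneous approximations via transference principle}, arXiv:2508.01912.

\bibitem[Ni]{Ni} T. Nieminen, \emph{Generalized mean porosity and dimension}, Ann. Acad. Sci. Fenn. Math. \textbf{31} (2006), 143--172.

\bibitem[Sp]{Sp} V.\,G. Sprind\v{z}uk, \emph{Metric theory of Diophantine approximations}, Winston/Wiley, 1979.

\end{thebibliography}

\end{document}
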